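\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\UU}{\mathbf U}
\newcommand{\xx}{\mathbf x}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sR}{\mathsf R}
\newcommand{\sT}{\mathsf T}
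\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lev}{lev}

\title[Solutions in every high energy window]{Cylindrically symmetric solutions in every high energy window for the critical curl-curl problem and related Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every $\eps>0$ and all large $E$, the equation
\[
\nabla\times\nabla\times\UU=|\UU|^4\UU\qquad\text{in }\R^3
\]
has at least $e^{cE}$ inequivalent cylindrically symmetric solutions with energy in $(E-\eps,E+\eps)$, where $c>0$ is an absolute constant. Each of them lies on a closed curve of solutions, no two of which are related by a Euclidean similarity. The same count holds for
\[
-\Delta u+\frac a{|y|^2}u=|u|^{\frac4{N-2}}u,\qquad (y,z)\in\R^K\times\R^{N-K},
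\]
whenever $N>K\ge2$ and $a>-(K-2)^2/4$. Moreover, this equation has solutions of arbitrarily large energy for every real $a\ne0$, which answers a question of Gaczkowski, Mederski and Schino. The main tool is a gluing construction in hyperbolic space which can be iterated and does not require the glued solutions to be nondegenerate.
\end{abstract}

\maketitle

\section*{Introduction}
\setcounter{section}{1}

This paper is about the size of the solution set of the \emph{critical curl-curl problem}
\begin{equation}\label{eq:V}
\nabla\times\nabla\times\UU=|\UU|^4\UU\qquad\text{in }\R^3,
\end{equation}
a model for time-harmonic electromagnetic fields in a quintic medium. Solutions are understood as critical points in $\cD^{1,2}(\R^3,\R^3)$ of
\[
\cE(\UU)=\frac12\int_{\R^3}|\nabla\times\UU|^2\,dx-\frac16\int_{\R^3}|\UU|^6\,dx,
\]
and those found below are cylindrically symmetric:
\begin{equation}\label{eq:form}
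\UU(x)=\frac{u(r,x_3)}{r}(-x_2,x_1,0),\qquad r=|(x_1,x_2)|.
\end{equation}

Along with \eqref{eq:V} we treat the Schr\"odinger equation
\begin{equation}\label{eq:S}
-\Delta u+\frac a{r^2}u=|u|^{2^*-2}u\qquad\text{in }\R^N,
\end{equation}
where $x=(y,z)\in\R^K\times\R^{N-K}$, $N>K\ge2$, $r=|y|$ and $2^*=2N/(N-2)$. Its solutions are the critical points of
\[
\cJ(u)=\frac12\int_{\R^N}|\nabla u|^2+\frac a{r^2}u^2\,dx-\frac1{2^*}\int_{\R^N}|u|^{2^*}dx
\]
on the Hilbert space $X=\{u\in\cD^{1,2}(\R^N):u/r\in L^2(\R^N)\}$. Let $X_\cO\subset X$ consist of the functions of $(r,z)$. For $N=3$, $K=2$ and $a=1$, formula \eqref{eq:form} is an energy preserving bijection between the solutions to \eqref{eq:S} in $X_\cO$ and the solutions to \eqref{eq:V} of that form \cite[Theorem 2.1]{GMS}.

A ground state of \eqref{eq:V} was found by Mederski and Szulkin \cite{MSz}. Gaczkowski, Mederski and Schino \cite[Theorem 1.2]{GMS} proved that there is a sequence of solutions of the form \eqref{eq:form} with $\cE(\UU_n)\to\infty$. Following Ding \cite{Ding}, they recovered compactness by means of an additional conformal symmetry. They asked whether \eqref{eq:S} has infinitely many solutions when $a\ne0,1$ or $(N,K)\ne(3,2)$. For more recent work on critical curl-curl equations, mostly about sharp constants and optimizers, see \cite{LWWY,Med,MSz2}.

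Let $n=N-K+1$ and regard $\{(r,z):r>0\}$ as the hyperbolic space $\HH^n$. The substitution
\begin{equation}\label{eq:sub}
v=r^{(N-2)/2}u,
\end{equation}
used by Mancini and Sandeep \cite{MS}, turns \eqref{eq:S} in $X_\cO$ into an autonomous subcritical equation on $\HH^n$. A related reduction for the $3/2$-curl-curl equation is due to Mederski \cite{Med}. Bhakta and Sandeep \cite[Theorem 5.1]{BS} obtained infinitely many radial solutions on $\HH^n$. Hence, for $a>-(K-2)^2/4$, the bare existence of infinitely many solutions to \eqref{eq:S} follows from their work. The solutions in \cite{GMS} also correspond to radial functions $v$. Radial solutions with a given number of nodes are studied in \cite{Bad}, and nonradial ones in \cite{MM}.

We call two solutions in $X_\cO$, or two fields \eqref{eq:form}, \emph{equivalent} if the associated functions satisfy $v'=\pm v\circ\gamma$ for an isometry $\gamma$ of $\HH^n$. We call two fields \emph{similar} if $\UU'(x)=\pm\lambda^{1/2}O^{-1}\UU(\lambda Ox+x_0)$ with $\lambda>0$, $O\in\cO(3)$ and $x_0\in\R^3$. Similar solutions of the form \eqref{eq:form} are equivalent. Here is the main result.

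\begin{Th}\label{th:V}
There is $c>0$ with the following property. For every $\eps>0$ there is $E_0$ such that, for every $E\ge E_0$, problem \eqref{eq:V} has at least $e^{cE}$ pairwise inequivalent solutions $\UU$ of the form \eqref{eq:form} with
\[
|\cE(\UU)-E|<\eps.
\]
For each of them, $v\ne\pm v\circ\gamma$ for every isometry $\gamma\neq\mathrm{id}$ of $\HH^2$, and the equivalence class of $\UU$ contains a closed curve of pairwise nonsimilar solutions.
\end{Th}

Thus the set $\Sigma$ of energies of the solutions \eqref{eq:form}, which was known to be unbounded, satisfies $\dist(E,\Sigma)\to0$ as $E\to\infty$. The window cannot be reduced to a point, because $\Sigma$ is countable. Indeed, $\cJ$ is analytic with Fredholm Hessian when $N=3$ and $a=1$, so it is locally constant on its critical set by the {\L}ojasiewicz--Simon inequality. We do not estimate $E_0$, and we do not know whether the exponential order is optimal.

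The second result settles the question in \cite{GMS} for all values of the parameters, including those at and beyond the Hardy threshold.

\begin{Th}\label{th:S}
Let $N>K\ge2$.
\begin{itemize}
\item[(a)] If $a>-(K-2)^2/4$, then there is $c>0$ such that, for every $\eps>0$ and all sufficiently large $E$, problem \eqref{eq:S} has at least $e^{cE}$ pairwise inequivalent solutions $u\in X_\cO$ with $|\cJ(u)-E|<\eps$.
\item[(b)] For every real $a\ne0$, problem \eqref{eq:S} has solutions $u_m\in X$ with $\cJ(u_m)\to\infty$.
\end{itemize}
\end{Th}

The starting point of the proof is the crown of del Pino, Musso, Pacard and Pistoia \cite{DMPP} for the Yamabe equation: one bubble surrounded by a regular polygon of $k$ bubbles of the opposite sign. Its nondegeneracy was studied by Musso and Wei \cite{MW}, and the determinant in Lemma \ref{lem:chain} is the counterpart of a condition in their work. For gluing without symmetry in the Euclidean subcritical case, see \cite{AMPW}.

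In our setting the bubble is not explicit. We place an \emph{arbitrary word} of $k$ building blocks along a circle in $\HH^n$ and show that the outcome is again a building block. Different words give different solutions. The small interaction energy of one crown, used as a letter in a larger crown, lets us tune the total energy. As there is no rotational symmetry, all the gaps between neighbours are unknowns. We control them through the total force on an arc of blocks, which is computed by an inner variation.

Section \ref{sec:hyp} transfers the problem to $\HH^n$. Blocks are introduced in Section \ref{sec:blocks} and glued in Section \ref{sec:glue}. Theorems \ref{th:V} and \ref{th:S}(a) are proved in Section \ref{sec:coer}. Theorem \ref{th:S}(b) is completed in Section \ref{sec:neg} by a separate variational argument.

\section{A hyperbolic reformulation}\label{sec:hyp}

Let $n\ge2$, $p>1$, $(n-2)p<n+2$ and $\alpha>(n-1)/2$. Put $s=2\alpha>1$, $f(v)=|v|^{p-1}v$ and $F(v)=|v|^{p+1}/(p+1)$. We study
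\begin{equation}\label{eq:H}
Av:=-\Delta_{\HH^n}v+\alpha(\alpha-n+1)v=f(v),\qquad v\in H^1(\HH^n).
\end{equation}
The spectrum of $-\Delta_{\HH^n}$ starts at $(n-1)^2/4$, so the bilinear form $B$ of $A$ is an equivalent scalar product on $H^1(\HH^n)$. The energy is $\cI(v)=\frac12B(v,v)-\int F(v)$, a functional of class $C^2$. Integrals and gradients on $\HH^n$ refer to the hyperbolic metric. We shall prove the following.

\begin{Th}\label{th:H}
There is $c>0$ such that, for every $\eps>0$ and all sufficiently large $E$, problem \eqref{eq:H} has at least $e^{cE}$ solutions with $|\cI(v)-E|<\eps$ which are pairwise distinct up to sign and isometries. If $n=2$, then they satisfy $v\ne\pm v\circ\gamma$ for every isometry $\gamma\ne\mathrm{id}$.
\end{Th}

\begin{Lem}[cf. \cite{MS,BS}]\label{lem:equiv}
Let $a>-(K-2)^2/4$, $n=N-K+1$, $p=2^*-1$ and $\alpha=\frac{n-1}2+\sqrt{a+(K-2)^2/4}$. Then \eqref{eq:sub} is an isomorphism of $X_\cO$ onto $H^1(\HH^n)$, $\cJ(u)=|\Sph^{K-1}|\,\cI(v)$, and $u$ solves \eqref{eq:S} if and only if $v$ solves \eqref{eq:H}.
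\end{Lem}

\begin{proof}
Smooth functions with compact support in $\{r>0\}$ are dense in both spaces. For these, $\int u^2r^{-2}dx=|\Sph^{K-1}|\int v^2$ and $\int|u|^{2^*}dx=|\Sph^{K-1}|\int|v|^{2^*}$, while integration by parts in $r$ gives
\[
\int_{\R^N}|\nabla u|^2dx=|\Sph^{K-1}|\int|\nabla v|^2+\frac{(K-2)^2-(n-1)^2}4v^2 .
\]
The last assertion follows by symmetric criticality \cite{Pal}. Note that $p$ is subcritical in dimension $n<N$.
\end{proof}

From now on $\HH^n$ is the unit ball of $\mathbb C\times\R^{n-2}\ni x=(x',x'')$, $d$ is the hyperbolic distance, $\rho=d(\cdot,0)$ and $\Sph^1=\{|x'|=1,\ x''=0\}$. Let $\sR_\theta x=(e^{i\theta}x',x'')$, and let $\sT_\tau$ be the hyperbolic translation by $\tau$ along the real diameter. These maps generate a group $G\cong PSL_2(\R)$ of isometries commuting with $\cO(n-2)$. Let $H$ be the space of $\cO(n-2)$-invariant functions in $H^1(\HH^n)$. Critical points of $\cI|_H$ solve \eqref{eq:H}. Let $\cY\subset L^2(\HH^n)$ be the Banach space of $\cO(n-2)$-invariant continuous functions with $\sup e^{\alpha\rho}|v|<\infty$.

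The Green function $\Gamma(x,w)=\Gamma(d(x,w))$ of $A$ is positive and locally integrable, and for some $\kappa>0$
\begin{equation}\label{eq:green}
\Gamma(t)\sim\kappa e^{-\alpha t},\qquad\Gamma'(t)\sim-\alpha\kappa e^{-\alpha t}\qquad\text{as }t\to\infty.
\end{equation}
In particular, $e^{-\alpha t}\le C\Gamma(t)$. We write $\Gamma*\nu=A^{-1}\nu$ and fix $\beta>0$ with
\[
2\beta\le\alpha(p-1),\qquad\beta<s-n+1.
\]

\begin{Lem}\label{lem:3G}
Let $D\ge0$ be $1$-Lipschitz on $\HH^n$, and suppose that the integral of $e^{-\beta D}$ along every geodesic is at most $M$. Then, for all $z\in\HH^n$,
\[
\Gamma*\big(e^{-\beta D}e^{-\alpha d(\cdot,z)}\big)\le C(1+M)e^{-\alpha d(\cdot,z)}.
\]
\end{Lem}

\begin{proof}
We estimate the integral at a point $x$. The part over $d(w,x)\le1$ is at most $Ce^{-\alpha d(x,z)}$. Elsewhere $\Gamma(x,w)\le Ce^{-\alpha d(x,w)}$. Let $\gamma$ be a geodesic through $x$ and $z$, let $\gamma(t)$ be the foot point of $w$, and let $h=d(w,\gamma(t))$. Since $\cosh d(w,x)=\cosh h\cosh d(\gamma(t),x)$, and likewise for $z$, we have $d(x,w)+d(w,z)\ge d(x,z)+2h-C$. Moreover, $D(w)\ge D(\gamma(t))-h$, and the volume element integrated over the normal directions is at most $Ce^{(n-1)h}dt\,dh$. The integral in $h$ converges because $\beta+n-1<s$.
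\end{proof}

Along a geodesic, $\rho=\rho_{\min}+|t-t_0|+O(1)$. Hence the lemma applies to $D=\rho$, and to any $D\ge\min\{\rho,|\rho-R|-C\}$ with $M$ independent of $R$.

Let $\cP(w,\xi)=(1-|w|^2)/|w-\xi|^2$. By \eqref{eq:green},
\begin{equation}\label{eq:martin}
\Gamma(x,w)/\Gamma(x,0)\to\cP(w,\xi)^\alpha\qquad\text{as }x\to\xi\in\Sph^{n-1},
\end{equation}
uniformly in $\xi$ and locally uniformly in $w$. It follows that $\phi\mapsto\Gamma*(q\phi)$ is compact on $\cY$ if $q$ is invariant, continuous and $O(e^{-2\beta\rho})$. Indeed, Lemma \ref{lem:3G} reduces this to compactly supported $q$, and then the Arzel\`a--Ascoli theorem applies on the closed ball.

\begin{Lem}\label{lem:far}
Let $W=\Gamma*\nu$ with $|\nu|\le Me^{-p\alpha\rho}$, and define its \emph{far field} by $m_W(\xi)=\int\cP(\cdot,\xi)^\alpha\nu$. As $x\to\xi$, the function $W-m_W(\xi)\Gamma(\cdot,0)$ and its gradient are $o(e^{-\alpha\rho(x)})$. If $W'$ is another such function, and $g,g'$ are isometries with $g^{-1}g'0\to\xi$ and $g'^{-1}g0\to\xi'$, then
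\[
B(W\circ g^{-1},W'\circ g'^{-1})=\big(m_W(\xi)m_{W'}(\xi')+o(1)\big)\Gamma(g0,g'0).
\]
For given $M$, both statements are uniform in $W,W',\xi,\xi'$.
\end{Lem}

\begin{proof}
By Lemma \ref{lem:3G}, the part of $\nu$ in $\{\rho>R\}$ contributes $O(e^{-\beta R}e^{-\alpha\rho})$ to $W$. By Fatou's lemma it contributes $O(e^{-\beta R})$ to $m_W$. To the remaining part we apply \eqref{eq:martin}. The gradient is handled by elliptic estimates on unit balls.

The left-hand side of the last formula is $\iint\Gamma(gw,g'w')\nu(w)\nu'(w')$. Applying Lemma \ref{lem:3G} twice, we see that the tails contribute $O(e^{-\beta R})\Gamma(g0,g'0)$. For bounded $w$ and $w'$ we use \eqref{eq:martin} in each variable.
\end{proof}

\section{The building blocks}\label{sec:blocks}

The first definition describes a simple kind of isolating block in the sense of Conley \cite{Con}, together with a homological minimax value as in \cite{Vit}.

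\begin{Def}
A \emph{box} is a product $\cB=P^+\times P^-\times\mathbb T$, where $P^\pm$ is a compact convex polytope with nonempty interior in a finite dimensional space $\cV^\pm$ and $\mathbb T$ is a flat torus. Each factor may be a point. Put $\cB^-=P^+\times\partial P^-\times\mathbb T$.

A function $e\in C^1(\cB)$ is \emph{admissible} if, for some scalar product on $\cV^+\times\cV^-$, its gradient points strictly outward along every closed facet of $\cB$ coming from $P^+$, and strictly inward along every closed facet coming from $P^-$.

For $e\in C(\cB)$, the \emph{level} $\lev(e)$ is the infimum of those $\lambda$ for which the generator of $H_{\dim P^-}(\cB,\cB^-;\Z_2)=\Z_2$ is carried by $\{e<\lambda\}\cup\cB^-$.
\end{Def}

Clearly $\lev$ is monotone, $\lev(e+C)=\lev(e)+C$ and $\min e\le\lev(e)\le\max e$. A product of boxes is a box.

\begin{Lem}\label{lem:lev}
(a) If $e$ is admissible, then $\lev(e)$ is a critical value of $e$.

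(b) The function $e_1(t_1)+e_2(t_2)$ on $\cB_1\times\cB_2$ has level $\lev(e_1)+\lev(e_2)$.
\end{Lem}

\begin{proof}
(a) By $C^1$ approximation and compactness we may assume that $e$ is smooth. Trajectories of $-\nabla e$ leave $\cB$ only through $\cB^-$, and they do so transversally. Stopping them there gives a continuous semiflow on $\cB$ which fixes $\cB^-$. If $\lambda=\lev(e)$ were regular, then for some $\eta>0$ this semiflow would push $\{e<\lambda+\eta\}\cup\cB^-$ into $\{e<\lambda-\eta\}\cup\cB^-$, contrary to the definition of $\lambda$.

(b) Triangulate $(\cB_i,\cB_i^-)$ finely. The weight of a cell is the maximum of $e_i$ on its closure. Let $\lambda_i$ be the least number such that the generator is represented by a relative cycle $z_i$ made of cells of weight at most $\lambda_i$. Then $z_i$ is not in the span of the relative boundaries and the cells of weight less than $\lambda_i$. So there is a relative cocycle $\varphi_i$ which vanishes on these cells and satisfies $\varphi_i(z_i)=1$.

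Weights add in the product complex, and $z_1\otimes z_2$ represents its generator. Every representative pairs to $1$ with $\varphi_1\otimes\varphi_2$, so it contains a cell of weight at least $\lambda_1+\lambda_2$. The cellular level of the product is therefore $\lambda_1+\lambda_2$. Cellular levels differ from the true ones by at most the largest oscillation on a cell, which is arbitrarily small.
\end{proof}

\begin{Def}\label{def:block}
A \emph{block} $\cW$ consists of a box $\cB$ and, for $t\in\cB$, a function $W_t\in H$ and an affine map $\cC_t(v)=\int\psi_tv-\mathbf a_t$ from $H$ to some $\R^L$. Here $\psi_t(x)$ and $\mathbf a_t$ are smooth in $(t,x)$, and the components of $\psi_t$ are $\cO(n-2)$-invariant, linearly independent and supported in a fixed compact set. We require:
\begin{itemize}
\item[(B1)] $t\mapsto W_t$ is continuous in $H$ and bounded in $\cY$, and $W_t$ is a nondegenerate critical point of the restriction of $\cI$ to $\{\cC_t=0\}$;
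\item[(B2)] the derivative of $(t',g)\mapsto\cC_{t'}(W_t\circ g)$, $g\in G$, at $(t,\mathrm{id})$ is surjective;
\item[(B3)] $m_{W_t}>0$ on $\Sph^1$;
\item[(B4)] $e(t):=\cI(W_t)$ is admissible.
\end{itemize}
We put $\lev(\cW)=\lev(e)$.
\end{Def}

By (B1), $AW_t=f(W_t)+\lambda_t\cdot\psi_t$ with a continuous multiplier $\lambda_t$. Hence Lemma \ref{lem:far} applies, and $m_{W_t}(\xi)$ is jointly continuous. The Hessian of $\cI$ is a compact perturbation of $B$, so the implicit function theorem shows that $W_t$ and $e$ are $C^1$ in $t$, with
\begin{equation}\label{eq:env}
de(t)=-\lambda_t\cdot(\partial_t\cC_t)(W_t).
\end{equation}

\begin{Lem}\label{lem:sol}
Every block $\cW$ contains a solution $W_t$ to \eqref{eq:H} with $\cI(W_t)=\lev(\cW)$.
\end{Lem}

\begin{proof}
Let $t$ be a critical point given by Lemma \ref{lem:lev}(a). The function $W_{t'}\circ g^{-1}$ is critical under the constraint $\cC_{t'}(v\circ g)=0$ and has energy $e(t')$. Formula \eqref{eq:env} for this larger family says that $\lambda_t$ annihilates the range of the derivative in (B2). Thus $\lambda_t=0$.
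\end{proof}

\begin{Lem}\label{lem:Q}
There is a block $\cQ$ of level $c_0>0$ whose functions $Q_t$ are positive and radial.
\end{Lem}

\begin{proof}
The radial subspace of $H^1(\HH^n)$ is compactly embedded in $L^{p+1}$, and solutions to \eqref{eq:H} tend to $0$ at infinity together with their gradients \cite[Theorems 3.1 and 4.1]{BS}. So $\cI$ attains its infimum $c_0>0$ on the radial Nehari manifold, and the positive minimizers form a compact set of solutions. Choose one of them, $Q$, with $Q(0)$ maximal.

Comparison outside a large ball gives $Q\le Ce^{-\alpha'\rho}$ for every $\alpha'<\alpha$. Then $Q=\Gamma*Q^p$ and Lemma \ref{lem:3G} give $Q\asymp e^{-\alpha\rho}$. With $\mu=\alpha(\alpha-n+1)$, the quantity $\frac12Q'^2+F(Q)-\frac\mu2Q^2$ decreases to $0$ as a function of $\rho$. Hence $Q^{p-1}>\mu$ and $Q''<0$ wherever $Q'=0$. Consequently $Q'<0$ for $\rho>0$.

Decompose $A-pQ^{p-1}$ into spherical harmonics. In degree one, $Q'$ is a zero mode of constant sign. It is therefore the simple ground state in that degree, and higher degrees have no zero modes. So the kernel in $H$ is spanned by the two components of $Q'(\rho)x'/|x|$ and at most one radial function $\varphi$, for which $\varphi(0)\ne0$. Fix $0\le\chi\in C_0^\infty(0,\infty)$, $\chi\ne0$, and impose the two real constraints $\int\chi(\rho)x'v=0$. If there is no radial zero mode, then these constraints and $Q$ form a block whose box is a point.

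Otherwise, choose a radial $\psi\in C_0^\infty$ with $\int\psi\varphi=1$ and $\int\psi Q=0$, and add the constraint $\int\psi v=t$. The three test functions pair nondegenerately with the kernel, so $Q$ is a nondegenerate constrained critical point for $t=0$, and (B2) holds there. The map $v\mapsto\Gamma*\big(Q^p(v/Q)^p\big)$ is analytic near $Q$ in $\cY$. The implicit function theorem gives an analytic curve of radial functions $Q_t\asymp e^{-\alpha\rho}$ with $Q_0=Q$ and
\[
AQ_t=Q_t^p+e'(t)\psi,\qquad\int\psi Q_t=t,\qquad\partial_tQ_t|_{t=0}=\varphi,
\]
where $e(t)=\cI(Q_t)$. Conditions (B1)--(B3) hold for small $t$.

For small $\tau_0$ and still smaller $t$, the function $\tau\mapsto\cI(Q_t+\tau Q)$ is concave on $[-\tau_0,\tau_0]$ and critical at $0$, and this segment meets the Nehari manifold. Hence $e(t)\ge c_0$. If $e$ were constant, all $Q_t$ would be minimizers, which contradicts the maximality of $Q(0)$. By analyticity, $te'(t)>0$ for small $t\ne0$. We take $\cB=P^+=[-t_*,t_*]$ with $t_*$ small. The level is $\min e=c_0$.
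\end{proof}

\section{The gluing construction}\label{sec:glue}

The aim of this section is the following closure property.

\begin{Prop}\label{prop:glue}
Let $\mathfrak F$ be a finite family of blocks. There are $k_0$ and $C$ such that, for all $k\ge k_0$ and $\cW_1,\dots,\cW_k\in\mathfrak F$, there is a block $\cW$, called their \emph{crown}, with
\[
C^{-1}k^{1-s}\le\lev(\cW)-c_0-\sum_{j=1}^k\lev(\cW_j)\le Ck^{1-s}.
\]
The functions of $\cW$ are among the functions $v$ of Lemma \ref{lem:red}.
\end{Prop}

Let $\cW_0$ be obtained from $\cQ$ by reversing the signs of the functions and of the test functions. Denote the data of $\cW_j$ by $\cB_j,W^j_t,\cC^j_t,\psi^j_t,e_j$. A \emph{configuration} consists of $t_j\in\cB_j$ for $0\le j\le k$, and of angles $\theta_j,\vartheta_j$ and radii $\rho_j$ for $1\le j\le k$, such that
\[
|\rho_j-2\log k|\le C_0,\qquad\ell_j:=\frac k{2\pi}(\vartheta_{j+1}-\vartheta_j)\in\Big[\frac34,\frac54\Big],\qquad\vartheta_{k+1}:=\vartheta_1+2\pi.
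\]
The constant $C_0$ will depend only on $\mathfrak F$. All constants and all $o(\cdot)$ terms as $k\to\infty$ are uniform in the word $\cW_1,\dots,\cW_k$, in the configuration, in the indices and in the point of $\HH^n$. Put
\begin{gather*}
g_0=\mathrm{id},\qquad g_j=\sR_{\vartheta_j}\sT_{\rho_j}\sR_{\theta_j},\qquad x_j=g_j0,\qquad\xi_j=e^{i\vartheta_j}\in\Sph^1,\\
W_j=W^j_{t_j}\circ g_j^{-1},\qquad\psi_j=\psi^j_{t_j}\circ g_j^{-1},\qquad V=\sum_{j=0}^kW_j.
\end{gather*}
Let $m_0>0$ be the constant far field of $Q_{t_0}=-W_0$. For $j\ge1$, let $m_j>0$ be the far field of $W^j_{t_j}$ at $-e^{-i\theta_j}$. In half-space coordinates $\sT_{-\rho_j}$ is a dilation by $e^{\rho_j}\asymp k^2$, so
\begin{equation}\label{eq:dir}
g_j^{-1}x=-e^{-i\theta_j}+o(1)\qquad\text{if }|x-\xi_j|\ge k^{-3/2}.
\end{equation}
From $\cosh d(x_i,x_j)=\cosh(\rho_i-\rho_j)+2\sinh\rho_i\sinh\rho_j\sin^2\frac{\vartheta_i-\vartheta_j}2$ and \eqref{eq:green} we get, for $\Gamma_{ij}=\Gamma(x_i,x_j)$ and distinct $i,j\ge1$,
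\begin{equation}\label{eq:Gij}
\begin{gathered}
\Gamma_{0j}=(\kappa+o(1))e^{-\alpha\rho_j},\qquad
\Gamma_{ij}=(\kappa+o(1))e^{-\alpha(\rho_i+\rho_j)}\Big|\sin\frac{\vartheta_j-\vartheta_i}2\Big|^{-s},\\
\partial_{\rho_j}\Gamma_{ij}=-(\alpha+o(1))\Gamma_{ij},\qquad
\partial_{\vartheta_j}\Gamma_{ij}=-(\alpha+o(1))\,\Gamma_{ij}\cot\frac{\vartheta_j-\vartheta_i}2 .
\end{gathered}
\end{equation}
The formula for $\partial_{\rho_j}$ also holds for $i=0$.

Next we introduce weights. Let $z_j=(1-1/k)\xi_j$ and
\begin{gather*}
\omega_j=e^{-\alpha d(\cdot,x_j)},\qquad\omega=\sum_{j=0}^k\omega_j,\qquad
\wt\omega=k^{-\alpha}\sum_{j=1}^ke^{-\alpha d(\cdot,z_j)},\\
\sigma=k^{(1-s)/2}\omega_0+k^{-\alpha}\sum_{j=1}^k\omega_j+\wt\omega,\qquad D=\min_{0\le j\le k}d(\cdot,x_j).
\end{gather*}
Let $\Lambda(x)=(\dist(x,\Sph^1)^2+k^{-2})^{1/2}$, where $\dist$ is Euclidean. The \emph{caps} $\{|x-\xi_j|<1/k\}$ are disjoint. Set $j(x)=j$ in the $j$-th cap and $j(x)=0$ outside the caps.

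\begin{Lem}\label{lem:w}
\begin{itemize}
\item[(a)] $\sum_{i\ne j(x)}\omega_i(x)\le C\wt\omega(x)$ and $\wt\omega\le C(k\Lambda)^{1-s}\omega_0$. Moreover, $\sigma\le C\omega\le Ce^{-\alpha D}$ and $\sup\sigma=o(1)$.
\item[(b)] $\sigma\circ g_j/\sigma(x_j)\to e^{-\alpha\rho}$ locally uniformly, and $e^{-\beta D}\wt\omega=o(\sigma)$.
\item[(c)] $\Gamma*(e^{-\beta D}\sigma)\le C\sigma$ and $\int e^{-\beta D}(\sigma^2+\omega\wt\omega)\le Ck^{1-s}$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) For $z=(1-\delta)\xi$ with $|\xi|=1$, the distance formula in the ball gives $e^{-d(x,z)}\asymp\delta(1-|x|)(|x-\xi|+\delta)^{-2}$. Thus $\omega_0\asymp(1-|x|)^\alpha$ and
\[
\omega_j\asymp\frac{k^{-s}\omega_0}{(|x-\xi_j|+k^{-2})^s},\qquad
k^{-\alpha}e^{-\alpha d(x,z_j)}\asymp\frac{k^{-s}\omega_0}{(|x-\xi_j|+k^{-1})^s}.
\]
The last expression is comparable to $\omega_j$ outside the $j$-th cap and to $\omega_0$ inside it. This proves the first inequality. The second follows from $\sum_{h\ge0}(\Lambda+h/k)^{-s}\le Ck\Lambda^{1-s}$. The remaining claims follow from these two, since $k\Lambda\ge1$ and $\omega_0\le C\Lambda^\alpha$.

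(b) Within bounded distance of $x_j$, $j\ge1$, part (a) gives $\wt\omega=O(k^{-s})$ and $\sigma=k^{-\alpha}\omega_j+O(k^{-s})$. Within bounded distance of $0$ it gives $\wt\omega=O(k^{1-s})$ and $\sigma=k^{(1-s)/2}\omega_0+O(k^{1-s})$. Where $D$ is large, use $\wt\omega\le\sigma$.

(c) Lemma \ref{lem:3G} applies uniformly to $D$. We apply it to each summand of $\sigma$ and of $\wt\omega$. This gives the first claim and, since $e^{-\alpha d}\le C\Gamma$, bounds the integral by a constant times
\[
k^{(1-s)/2}\sigma(0)+k^{-\alpha}\sum_{j\ge1}\big(\sigma(x_j)+\sigma(z_j)\big)+\sum_{j\ge0}\wt\omega(x_j).
\]
This is $O(k^{1-s})$ by the proof of (b) and $\sigma(z_j)\le C\omega_0(z_j)\le Ck^{-\alpha}$.
\end{proof}

\begin{Lem}\label{lem:red}
For large $k$ and every configuration there is a nondegenerate critical point $v=V+\phi$ of $\cI$ under the constraints
\begin{equation}\label{eq:con}
\cC^j_{t_j}(v\circ g_j)=0,\quad\text{that is,}\quad\int\psi_j(v-W_j)=0,\qquad0\le j\le k.
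\end{equation}
It depends continuously in $H$ on the configuration, and
\[
|\phi|+|\nabla\phi|=o(\sigma),\qquad|A\phi|=o(e^{-\beta D}\sigma).
\]
Its multipliers differ by $o(1)$ from those of the $W_j$.
\end{Lem}

\begin{proof}
Consider the linear problem
\begin{equation}\label{eq:lin}
\phi=\Gamma*\Big(f'(V)\phi+\sum_j\lambda_j\cdot\psi_j+h\Big),\qquad\int\psi_j\phi=\mathbf b_j,\qquad\phi\in\cY,
\end{equation}
with $h$ continuous and invariant. Write $\|\phi\|=\sup|\phi|/\sigma$. We claim that, for large $k$,
\begin{equation}\label{eq:apriori}
\|\phi\|+\max_j\frac{|\lambda_j|}{\sigma(x_j)}\le C\Big(\|e^{\beta D}h\|+\max_j\frac{|\mathbf b_j|}{\sigma(x_j)}\Big).
\end{equation}
If not, there is a sequence with $k\to\infty$ along which the left-hand side is $1$ and the bracket tends to $0$. Since $|f'(V)|\le Ce^{-2\beta D}$, Lemma \ref{lem:w}(c) yields
\[
\|\phi\|\le C\Big(e^{-\beta R}\|\phi\|+\sup_{D\le R}\frac{|\phi|}\sigma+\max_j\frac{|\lambda_j|}{\sigma(x_j)}\Big)+o(1).
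\]
Fix $R$ large. Then, for some $j=j(k)$, the quantity $(\sup_{d(\cdot,x_j)\le R}|\phi|+|\lambda_j|)/\sigma(x_j)$ stays away from $0$. Along a subsequence, the block $\cW_j$ is fixed and $t_j\to t$. By elliptic estimates, $(\phi\circ g_j,\lambda_j)/\sigma(x_j)$ converges locally uniformly, along a further subsequence, to a nonzero pair $(\phi_*,\lambda_*)$ with
\[
A\phi_*=f'(W_t)\phi_*+\lambda_*\cdot\psi_t,\qquad\int\psi_t\phi_*=0.
\]
By Lemma \ref{lem:w}(b), $|\phi_*|\le e^{-\alpha\rho}$, whence $\phi_*\in H$. Now (B1) gives $\phi_*=0$, and linear independence gives $\lambda_*=0$. This contradiction proves \eqref{eq:apriori}. By the Fredholm alternative in $\cY$, problem \eqref{eq:lin} is uniquely solvable.

The nonlinear problem is \eqref{eq:lin} with
\[
h=f(V+\phi)-f'(V)\phi-\sum_jf(W_j),\qquad\mathbf b_j=-\int\psi_j\sum_{i\ne j}W_i.
\]
By Lemma \ref{lem:w}, $\mathbf b_j=o(\sigma(x_j))$ and
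\[
\Big|f(V)-\sum_jf(W_j)\Big|\le C\omega^{p-1}\wt\omega=o(e^{-\beta D}\sigma).
\]
If $\|\phi\|\le1$, then $|f'(V+\phi)-f'(V)|$ is both $o(1)$ and $O(e^{-2\beta D})$, hence $o(e^{-\beta D})$. The contraction principle gives a unique solution with $\|\phi\|\le1$, and it satisfies $\|\phi\|=o(1)$ and $\lambda_j=o(\sigma(x_j))$. The bound on $A\phi$ follows from the equation, and the bound on $\nabla\phi$ from estimates on unit balls. Continuity follows from uniqueness, local compactness and dominated convergence in the equation.

Finally, \eqref{eq:lin} remains solvable with $f'(v)$ in place of $f'(V)$. Take $\mathbf b_j=0$ and test with an element of the kernel of the constrained Hessian. That element is then orthogonal to every invariant $h\in C_0^\infty$, so it vanishes.
\end{proof}

As in \eqref{eq:env}, $\cG:=\cI(v)$ is a $C^1$ function of the configuration. We compare it with the interaction energy
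\[
\Phi=m_0\sum_{j=1}^km_j\Gamma_{0j}-\sum_{1\le i<j\le k}m_im_j\Gamma_{ij}.
\]

\begin{Lem}\label{lem:energy}
$\cG=\sum_{j=0}^ke_j(t_j)+\Phi+o(k^{1-s})$.
\end{Lem}

\begin{proof}
By \eqref{eq:con}, $B(W_j,v-W_j)=\int f(W_j)(v-W_j)$. Summing over $j$ and expanding $\cI(V+\phi)$, we obtain
\[
\cG=\sum_je_j(t_j)-\sum_{0\le i<j\le k}B(W_i,W_j)+\frac12\int\phi A\phi-\int\mathcal R,
\]
where $\mathcal R=F(v)-\sum_j[F(W_j)+f(W_j)(v-W_j)]$. By Lemma \ref{lem:far}, \eqref{eq:dir} and \eqref{eq:Gij}, $-\sum_{i<j}B(W_i,W_j)=\Phi+o(k^{1-s})$. Taylor's formula at $W_{j(x)}$ and Lemma \ref{lem:w}(a),(b) give
\[
|\mathcal R|\le C\omega^{p-1}(\wt\omega+|\phi|)^2+C\omega\wt\omega^p=o(1)\,e^{-\beta D}(\sigma^2+\omega\wt\omega).
\]
Also $\phi A\phi=o(e^{-\beta D}\sigma^2)$. It remains to use Lemma \ref{lem:w}(c).
\end{proof}

In part (c) of the next lemma it is essential that the error does not grow with the length of the arc.

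\begin{Lem}\label{lem:force}
\begin{itemize}
\item[(a)] $\partial_{t_j}\cG=de_j(t_j)+o(1)$ for $0\le j\le k$.
\item[(b)] $\partial_{\rho_j}(\cG-\Phi)=o(k^{-s})$ for $1\le j\le k$.
\item[(c)] $(\partial_{\vartheta_{i+1}}+\dots+\partial_{\vartheta_j})(\cG-\Phi)=o(k^{1-s})$ for $1\le i<j\le k$.
\end{itemize}
\end{Lem}

\begin{proof}
Part (a) follows from \eqref{eq:env} and Lemma \ref{lem:red}.

\emph{Step 1: inner variations.} Let $Z$ be a Killing field generating a subgroup of $G$. Let $\chi$ be invariant, smooth on the closed ball, and constant, equal to $0$ or $1$, on a ball around each $x_l$ which has radius greater than $1$ and contains $\operatorname{supp}\psi_l$ in its interior. Let $\Theta_\tau$ be the flow of $Y=\chi Z$, and move the configuration by $g_l(\tau)=\exp(\tau\chi(x_l)Z)g_l$. A dot denotes $d/d\tau$ at $0$.

The maps $\Theta_\tau$ form a smooth family of diffeomorphisms of the closed ball. Hence the pullbacks of the hyperbolic metric are equivalent to it and depend smoothly on $\tau$ in $L^\infty$. If $v_\tau$ belongs to the moved configuration, then $v_\tau\circ\Theta_\tau$ is a critical point of $w\mapsto\cI(w\circ\Theta_{-\tau})$ under the fixed constraints \eqref{eq:con}. By nondegeneracy it is $C^1$ in $\tau$. Therefore
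\begin{equation}\label{eq:inner}
\dot\cG=\frac d{d\tau}\Big|_{\tau=0}\cI(v\circ\Theta_{-\tau})=\frac12\dot B(v,v)-\int F(v)\dv Y,
\end{equation}
where $\dot B(u,w)$ is the derivative of $B(u\circ\Theta_{-\tau},w\circ\Theta_{-\tau})$. As $Z$ is a Killing field, with $\Xi:=|\nabla\chi||Z|$ we have
\begin{equation}\label{eq:Bdot}
|\dv Y|\le\Xi,\qquad|\dot B(u,w)|\le C\int\Xi\,(|u|+|\nabla u|)(|w|+|\nabla w|).
\end{equation}
Note that $\Xi$ may be computed in the Euclidean metric.

Choose a radial $\nu\in C_0^\infty(\{\rho<1\})$ such that $\int\nu w=w(0)$ whenever $Aw=0$ in $\{\rho<1\}$. This is possible because the spherical means of $w$ are $w(0)$ times a fixed function. Put $\Gamma_l=\Gamma*(\nu\circ g_l^{-1})$. Then $\Gamma_l=\Gamma(\cdot,x_l)$ outside the unit ball around $x_l$, and $Z\Gamma_l,Y\Gamma_l\in H$. Thus
\[
\dot B(\Gamma_l,\Gamma_{l'})=-B(Y\Gamma_l,\Gamma_{l'})-B(\Gamma_l,Y\Gamma_{l'}).
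\]
For $l=l'$ this equals $-2\chi(x_l)B(Z\Gamma_l,\Gamma_l)=0$. For $l\ne l'$ it equals $-Y\Gamma_l(x_{l'})-Y\Gamma_{l'}(x_l)=-\dot\Gamma_{ll'}$. So, with $U=\sum_{l\ge1}m_l\Gamma_l$,
\begin{equation}\label{eq:model}
\tfrac12\dot B(U-m_0\Gamma_0,U-m_0\Gamma_0)=\dot\Phi,\qquad
\tfrac12\dot B(U,U)=-\sum_{1\le l<l'}m_lm_{l'}\dot\Gamma_{ll'}.
\end{equation}
Put $w=v-W_0$. By Lemmas \ref{lem:far}, \ref{lem:w}, \ref{lem:red} and \eqref{eq:dir}, outside the caps
\begin{equation}\label{eq:out}
|U|+|\nabla U|\le C\wt\omega,\qquad|w-U|+|\nabla(w-U)|=o(\sigma).
\end{equation}
We also use that $\int_{|x-\xi|<R}\omega_0^2\le CR^s$ for $|\xi|=1$, which holds since $s>n-1$.

\emph{Step 2: proof of (b).} Let $Z$ generate $\sR_{\vartheta_j}\sT_\tau\sR_{-\vartheta_j}$. Its Euclidean length is $O(|x-\xi_j|)$. Let $\chi$ be a standard cutoff equal to $1$ on the $j$-th cap and to $0$ for $|x-\xi_j|\ge2/k$. Then $\Xi\le C$ and $\int\Xi\,\omega_0^2\le Ck^{-s}$. On $\operatorname{supp}\Xi$ we have $\sigma\le C\omega_0=o(1)$, so $F(v)=o(\omega_0^2)$. There $v-(U-m_0\Gamma_0)$ and its gradient are $o(\omega_0)$. Now (b) follows from \eqref{eq:inner}--\eqref{eq:model}.

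\emph{Step 3: proof of (c).} Let $Z$ generate $\sR_\tau$. Let $J\subset\Sph^1$ be the arc from $\frac12(\vartheta_i+\vartheta_{i+1})$ to $\frac12(\vartheta_j+\vartheta_{j+1})$, and set
\[
\chi(x)=\chi_0(x)\,(\mathbf 1_J*\varphi_{\Lambda(x)/10})(\arg x').
\]
Here $\varphi_\delta$ is a standard mollifier supported in $[-\delta,\delta]$, and $\chi_0$ is a fixed invariant cutoff which equals $1$ near $\Sph^1$ and is supported in a thin Euclidean tube around $\Sph^1$. Then $\chi=1$ on the caps with indices $i+1,\dots,j$, and $\chi=0$ on the others. On $\operatorname{supp}\Xi$ we have $\Xi\le C/\Lambda$ and $\Lambda\asymp k^{-1}+\dist(x,\partial J)$. Splitting into the dyadic regions $\Lambda\asymp R$, $1/k\le R\le C$, and using Lemma \ref{lem:w}(a) and $s>1$, we get
\begin{equation}\label{eq:dyadic}
\int\Xi\,\sigma^2\le C\sum_RR^{s-1}\big(k^{1-s}+(kR)^{2-2s}\big)\le Ck^{1-s}.
\end{equation}
Write
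\[
\cI(W_0+w)=\cI(W_0)+\cI'(W_0)w+\tfrac12B(w,w)-\int\mathcal N,
\]
where $\mathcal N=F(W_0+w)-F(W_0)-f(W_0)w$. The flow preserves $\rho$, hence $W_0$, and it is the identity on $\operatorname{supp}\psi_0$, which supports $\cI'(W_0)$. So the first two terms do not change along the flow, and \eqref{eq:inner} becomes
\[
\dot\cG=\tfrac12\dot B(w,w)-\int\mathcal N\dv Y.
\]
Outside the caps, $|\mathcal N|\le C\omega^{p-1}w^2=o(\sigma^2)$ by \eqref{eq:out} and Lemma \ref{lem:w}(b). Hence \eqref{eq:Bdot}, \eqref{eq:out} and \eqref{eq:dyadic} give $\dot\cG=\frac12\dot B(U,U)+o(k^{1-s})$. Since $\dot\Gamma_{0l}=0$, the main term is $\dot\Phi$ by \eqref{eq:model}.
\end{proof}

After rescaling, $\Phi$ is close to the energy of a one-dimensional chain. For positive $k$-periodic sequences $b,\ell$ put
\[
\Psi(b,\ell)=2\zeta(s)\sum_{i=1}^kb_i-\sum_{i=1}^k\sum_{h=1}^\infty\frac{b_ib_{i+h}}{(\ell_i+\dots+\ell_{i+h-1})^s},
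\]
where $\zeta(s)=\sum_{h\ge1}h^{-s}$. We regard $\Psi$ as a function of $\xx=(b-\mathbf1,\ell-\mathbf1)$ in the hyperplane $\cV_k\subset\R^{2k}$ given by $\sum_{i=1}^k\ell_i=k$.

\begin{Lem}\label{lem:chain}
There is $\delta_0=\delta_0(s)\in(0,1/8)$ such that, for $0<\delta\le\delta_0$ and every $k$, there is a box $\cB_*=P^+\times P^-\subset\{\xx\in\cV_k:|\xx|_\infty\le2\delta\}$ with the following property. Every $C^1$ function on $\cB_*$ whose Euclidean gradient in $\cV_k$ differs from that of $\Psi$ by at most $\delta^2$ in the maximum norm is admissible, with respect to one fixed scalar product.
\end{Lem}

\begin{proof}
The full gradient of $\Psi$ is the restriction to periodic sequences of a map which does not depend on $k$. This map is smooth near $(\mathbf1,\mathbf1)$ in $\ell^\infty(\Z)^2$, because the terms with a given $h$ contribute $O(h^{-s})$ to each of its derivatives. Its value $(0,s\zeta(s)\mathbf1)$ at $(\mathbf1,\mathbf1)$ is orthogonal to $\cV_k$. So the gradient in $\cV_k$ is $L_k\xx+O(|\xx|_\infty^2)$, uniformly in $k$, where $L_k$ is the compression to $\cV_k$ of a convolution with a fixed summable matrix kernel.

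Let $S(\tau)=\sum_{h\ge1}h^{-s-2}(1-\cos h\tau)$. Expanding $\Psi$ to second order, we find that the symbol $\mathsf L(\tau)$ of this convolution is Hermitian, with diagonal entries
\[
-2S''(\tau)\qquad\text{and}\qquad-\frac{s(s+1)S(\tau)}{2\sin^2(\tau/2)},
\]
and off-diagonal entries of modulus $s|S'(\tau)/\sin(\tau/2)|$. Therefore
\[
\det\mathsf L(\tau)=\frac{s\big((s+1)SS''-sS'^2\big)}{\sin^2(\tau/2)},\qquad\det\mathsf L(0)=2s(1-s)\zeta(s)^2<0.
\]
The function $S''(\tau)=\sum h^{-s}\cos h\tau$ is a positive multiple of
\[
\int_0^\infty t^{s-1}\Big(\frac{\sinh t}{\cosh t-\cos\tau}-1\Big)dt,
\]
so it decreases strictly on $[0,\pi]$. As $S'(0)=S'(\pi)=0$, we get $S'>0$ on $(0,\pi)$. Hence $S'(\tau)^2=2\int_0^\tau S'S''>2S(\tau)S''(\tau)$ on $(0,\pi]$. Since $s>(s+1)/2$, it follows that $\det\mathsf L<0$ everywhere.

Let $\Pi^\pm$ be the projections onto the positive and negative spectral subspaces $\cV^\pm$ of $L_k$. By the Wiener--L\'evy theorem, $|\mathsf L|^{-1}$ and $\frac12(I\pm\mathsf L|\mathsf L|^{-1})$ have absolutely convergent Fourier series. On $\cV_k$, the operator $L_k$ acts by $\mathsf L$ on the nonzero Fourier modes and by $-2\zeta(s)$ on the remaining vector $(\mathbf1,0)$. Consequently $|L_k|^{-1}$ and $\Pi^\pm$ are bounded in the maximum norm, uniformly in $k$.

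Let $P^\pm=\{\xx\in\cV^\pm:|\xx|_\infty\le\delta\}$ and use the scalar product $\langle|L_k|\cdot,\cdot\rangle$. For a function as in the statement, the component of its gradient in $\cV^\pm$ is then $\pm\Pi^\pm\xx+O(\delta^2)$ in the maximum norm. On a facet, one coordinate of $\Pi^\pm\xx$ has modulus $\delta$. This gives the required signs for small $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:glue}]
Fix $\delta\le\delta_0$, depending only on $s$, so small that $\Psi\asymp k$ on $\cB_*$ and
\begin{equation}\label{eq:delta}
(1-2\delta)(1+2\delta)^{-s}(2^s-1)>1.
\end{equation}
This is possible because $\Psi(\mathbf1,\mathbf1)=k\zeta(s)$ and $s>1$. The numbers $m_j$ are given by finitely many positive continuous functions of $(t_j,\theta_j)$, or of $t_0$ if $j=0$. By mollifying slowly as $k\to\infty$, we find smooth functions $\wt m_j=m_j+o(1)$ of the same variables whose first derivatives are bounded by $\log k$.

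The box of $\cW$ is $\cB=\cB_0\times\dots\times\cB_k\times\cB_*\times(\R/2\pi\Z)^{k+1}$, with coordinates $t_j$, $(b,\ell)$ and $(\theta_1,\dots,\theta_k,\vartheta_1)$. The remaining $\vartheta_j$ are determined by $\ell$, and $\rho_j$ is defined by
\begin{equation}\label{eq:rho}
\wt m_je^{-\alpha\rho_j}=\frac{\wt m_0}{2\zeta(s)}\Big(\frac\pi k\Big)^sb_j.
\end{equation}
This is a configuration for a suitable $C_0=C_0(\mathfrak F)$. The constraints are \eqref{eq:con} and the functions are those of Lemma \ref{lem:red}, which gives (B1).

\emph{Proof of (B2).} The triples $(\vartheta_j,\rho_j,\theta_j)$ are local coordinates on $G$. Hence the map from $\cB\times G$ to $\prod_j\cB_j\times G^{k+1}$ with values $(t_j,gg_j)_{0\le j\le k}$ is a local diffeomorphism. In the new coordinates the derivative in (B2) is block diagonal. Each diagonal block is surjective, by (B2) for $\cW_j$ and because $v\circ g_j-W^j_{t_j}\to0$ locally uniformly.

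\emph{Proof of (B3).} Let $\xi\in\Sph^1$. For $j\ge1$ the far field of $W_j$ at $\xi$ is
\[
\mu_j=m_{W^j_{t_j}}(g_j^{-1}\xi)\,\cP(x_j,\xi)^\alpha\asymp\cP(x_j,\xi)^\alpha.
\]
As $\phi=o(\omega)$, we have $m_v(\xi)=(1+o(1))\sum_j\mu_j-m_0+o(1)$. If $|\xi-\xi_j|\le k^{-3/2}$ for some $j$, then $\mu_j\ge C^{-1}k^\alpha$ and $m_v(\xi)>0$. Otherwise \eqref{eq:dir}, \eqref{eq:rho} and $1-|x_j|^2\sim4e^{-\rho_j}$ give
\[
\mu_j=(1+o(1))\frac{m_0b_j}{2\zeta(s)}\Big(\frac{2\pi}{k|\xi-\xi_j|}\Big)^s.
\]
For $h\le k/2$, the distances from $\xi$ to the $h$-th point $\xi_j$ on its left and to the $h$-th on its right add up to at most $(2h-1)(1+2\delta)2\pi/k$. By convexity and $\sum_{h\ge1}(h-\frac12)^{-s}=(2^s-1)\zeta(s)$, the quotient $\sum_j\mu_j/m_0$ is at least the left-hand side of \eqref{eq:delta} minus $o(1)$. So $m_v(\xi)>0$ again.

\emph{Proof of (B4).} Let $\eps_k=\kappa m_0^2(2\zeta(s))^{-2}(\pi/k)^s\asymp k^{-s}$. Inserting \eqref{eq:rho} into \eqref{eq:Gij}, we obtain
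\begin{equation}\label{eq:PhiPsi}
\begin{gathered}
\Phi=\eps_k(\Psi+o(k)),\qquad\partial_{b_j}\Phi=\eps_k(\partial_{b_j}\Psi+o(1)),\\
(\partial_{\ell_i}-\partial_{\ell_j})\Phi=\eps_k\big((\partial_{\ell_i}-\partial_{\ell_j})\Psi+o(1)\big).
\end{gathered}
\end{equation}
Here $\partial_{b_j}=-(\alpha b_j)^{-1}\partial_{\rho_j}$ and $\partial_{\ell_i}-\partial_{\ell_j}=\frac{2\pi}k(\partial_{\vartheta_{i+1}}+\dots+\partial_{\vartheta_j})$ for $i<j$. To verify \eqref{eq:PhiPsi}, group the pairs of indices by their cyclic distance $h$. For fixed $h$ the terms agree up to a factor $1+o(1)$. The terms with a given $h$ contribute $O(k\eps_kh^{-s})$ to the first formula and $O(\eps_kh^{-s})$ to the other two. In the last one this is because at most $2h$ such pairs have exactly one index in the arc, each contributing $O(\eps_kh^{-s-1})$. So the tails are uniformly small.

By Lemma \ref{lem:force}(b),(c), the derivative formulas in \eqref{eq:PhiPsi} hold for $\cG$ as well. The maximum norm of a vector with zero mean is bounded by the largest difference of its entries. Hence the gradients of $\cG/\eps_k$ and $\Psi$ in $\cV_k$ differ by $o(1)$ in the maximum norm, and Lemma \ref{lem:chain} gives the required signs on the facets coming from $\cB_*$.

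In the coordinates of $\cB$, varying $t_j$ also changes the radii through \eqref{eq:rho}. Since $\partial_{\rho_l}\cG=O(k^{-s})$, this adds only $O(k^{1-s}\log k)$ to the derivative in Lemma \ref{lem:force}(a). The signs on the facets coming from $\cB_j$ are therefore inherited from $e_j$. So $\cG$ is admissible for the product of the scalar products.

Finally, Lemma \ref{lem:energy} and \eqref{eq:PhiPsi} give $\cG-\sum_je_j(t_j)\asymp k^{1-s}$ on $\cB$. The estimate of the level follows from monotonicity and Lemma \ref{lem:lev}(b).
\end{proof}

\section{The coercive case}\label{sec:coer}

Let $\mathfrak F=\{\cQ,\cW',\cW''\}$, where $\cW'$ and $\cW''$ are crowns of sufficiently many copies of $\cQ$. The functions of $\cW'$ and $\cW''$ are negative at $0$. The \emph{pattern} of a word $\cW_1,\dots,\cW_k\in\mathfrak F$ is the set $\{j:\cW_j\ne\cQ\}\subset\Z/k\Z$. We first show that it can be read off from the solution.

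\begin{Lem}\label{lem:rigid}
Let $k$ be large, and let $v,v'$ be functions of the crowns of two words of length $k$ with patterns $T,T'$. If $v'\circ\gamma=\pm v$ for an isometry $\gamma$, then the sign is $+$, and $\pi(T)=T'$ for a permutation of the form $\pi(j)=j_0\pm j$. Moreover, $\gamma0=o(1)$ and $|\gamma\xi_j-\xi'_{\pi(j)}|=O(k^{-2})$.
\end{Lem}

\begin{proof}
We have $|v|\le Ce^{-\alpha D}$, and $v\circ g_j-W^j_{t_j}\to0$ locally uniformly. The profiles $W^j_t$ form a compact family of nonzero functions. The same is true of $v'$. Hence $d(\gamma x_j,x'_{\pi(j)})\le C$ for a map $\pi$ of $\{0,\dots,k\}$ into itself. It is a permutation, because the distances between the centres diverge.

The number $\max_ld(x_j,x_l)$ is $2\log k+O(1)$ for $j=0$ and $4\log k+O(1)$ otherwise. So $\pi(0)=0$ and $\gamma$ stays in a compact set. Any limit $\gamma_*$ as $k\to\infty$ satisfies $Q_{t'}\circ\gamma_*=\pm Q_t$ for some $t,t'$. The sign must be $+$. Also $\gamma_*0=0$, since $0$ is the circumcentre of the set of maximum points of each $Q_t$.

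Thus $\gamma$ changes Euclidean distances in the closed ball by a factor $1+o(1)$, and $|\gamma\xi_j-\xi'_{\pi(j)}|=O(k^{-2})$. In units of $2\pi/k$, neighbouring points $\xi_j$ are at most $5/4$ apart, and other pairs are at least $3/2-o(1)$ apart. So $\pi$ preserves adjacency in $\Z/k\Z$ and has the stated form. If $j\in T$, then $v(x_j)\le-1/C$, whereas $v'\ge-o(1)$ within bounded distance of $x'_l$ for $l\ge1$, $l\notin T'$. Hence $\pi(T)\subset T'$, and equality follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:H}]
By Proposition \ref{prop:glue} for the family $\{\cQ\}$, we can fix a crown $\cW'$ of level $c'\ge10c_0$, independently of $\eps$. We can also fix a crown $\cW''$ of $k''$ copies of $\cQ$ with level
\[
c''=(k''+1)c_0+\eta,\qquad0<\eta<\eps/2.
\]
Given $E$, let $M'=\lfloor E/(2c')\rfloor$. Write $E-M'c'=q_0c_0+\varrho$ with $q_0\in\Z$ and $0\le\varrho<c_0$. Put $M''=\lfloor\varrho/\eta\rfloor$ and $q=q_0-1-M''(k''+1)$. Then
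\[
0\le E-\big(c_0+qc_0+M'c'+M''c''\big)<\eta.
\]
Let $M=M'+M''$ and $k=q+M$. As $M''$ is bounded independently of $E$, we have $k>5M$ for large $E$. Consider any word with $q$ letters $\cQ$, $M'$ letters $\cW'$ and $M''$ letters $\cW''$. By Proposition \ref{prop:glue} and Lemma \ref{lem:sol}, for large $E$ its crown contains a solution $v$ with
\[
|\cI(v)-E|<\eta+Ck^{1-s}<\eps.
\]

Choose one such word for each pattern $T\subset\{1,\dots,2M\}$ with $M$ elements which contains $1$, $2$ and $2M$ but not $2M-1$. For large $E$ the number of these patterns is
\[
\binom{2M-4}{M-3}\ge2^M\ge e^{E/(3c')}.
\]
A map $j\mapsto j_0\pm j$ between two of them preserves $\{2M+1,\dots,k\}$, the unique longest run in their complements. It is therefore the identity or $j\mapsto2M+1-j$. The latter is impossible because it sends $2$ to $2M-1$. By Lemma \ref{lem:rigid}, our solutions are pairwise distinct up to sign and isometries.

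Let $n=2$ and $v\circ\gamma=\pm v$. The same argument gives $\pi=\mathrm{id}$, so $\gamma$ moves $0$ and every $\xi_j$ by $o(1)$ in the Euclidean metric. The group of all such $\gamma$ thus lies in an arbitrarily small neighbourhood of the identity when $E$ is large. A Lie group has no small subgroups, so $\gamma=\mathrm{id}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:S}(a)]
Combine Theorem \ref{th:H} with Lemma \ref{lem:equiv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:V}]
Apply Theorem \ref{th:H} with $n=2$, $p=5$ and $\alpha=3/2$, then Lemma \ref{lem:equiv} and \cite[Theorem 2.1]{GMS}. It remains to find the closed curves.

The nonconstant integral curves of a field \eqref{eq:form} are circles around the $x_3$-axis. So a similarity between two nonzero fields of this form preserves that axis. Up to sign, it acts on $v$ by an isometry $(r,z)\mapsto(\lambda r,\pm\lambda z+z_0)$, which fixes a boundary point of $\HH^2$.

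Let $v$ be one of our solutions and consider the solutions $v\circ\sR_\theta$, $\theta\in\R/2\pi\Z$. If the fields belonging to $\theta$ and $\theta'$ are similar, then $v\circ\sR_\theta=\pm v\circ\sR_{\theta'}\circ\gamma$, where $\gamma$ fixes a boundary point. Since $v$ has no symmetries, $\gamma=\sR_{\theta-\theta'}$. This forces $\theta=\theta'$.
\end{proof}

\section{The case of a negative potential}\label{sec:neg}

In view of Theorem \ref{th:S}(a), it remains to consider $a<0$. We raise the Hardy constant by prescribing an angular symmetry; symmetries of this type are used for singular potentials in \cite{CS}. Let $\theta=\arg(y_1+iy_2)$, and let $X_m$ consist of the functions in $\cD^{1,2}(\R^N)$ which change sign under the rotation $\theta\mapsto\theta+\pi/m$. Their Fourier modes in $\theta$ have order at least $m$, so $\int|\nabla u|^2dx\ge m^2\int u^2r^{-2}dx$. Hence $X_m\subset X$, and for $m^2>|a|$
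\begin{equation}\label{eq:coer}
q(u):=\int_{\R^N}|\nabla u|^2+\frac a{r^2}u^2\,dx\ge\Big(1-\frac{|a|}{m^2}\Big)|\nabla u|_2^2,\qquad u\in X_m.
\end{equation}
Here $|\cdot|_t$ is the $L^t$-norm. Let $S$ be the Sobolev constant of $\R^N$ and let $\Omega_m=\{0<\theta<\pi/m\}$.

\begin{Lem}\label{lem:wedge}
If $N\ge4$, $a<0$ and $m^2>|a|$, then
\[
S_m=\inf\{q(u):u\in\cD_0^{1,2}(\Omega_m),\ |u|_{2^*}=1\}
\]
is attained, and $S_m\ge(1-|a|/m^2)S$.
\end{Lem}

\begin{proof}
The lower bound follows from \eqref{eq:coer} by odd reflection. The potential is bounded above by a negative constant on a ball in $\Omega_m$, so the test functions of Brezis and Nirenberg \cite{BN} give $S_m<S$.

Let $(u_i)$ be a minimizing sequence. Up to a null set, $\R^N$ is tiled by images of $\Omega=\{1<r<2,\ z\in(0,1)^{N-K}\}$ under dilations and translations in $z$. These maps leave the problem invariant. Summing the Sobolev inequalities on the tiles, we get
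\[
1\le C\sup_{\text{tiles }\Omega'}\Big(\int_{\Omega'}|u_i|^{2^*}dx\Big)^{1-2/2^*}\int_{\R^N}|\nabla u_i|^2+\frac{u_i^2}{r^2}\,dx.
\]
So we may assume that $\int_\Omega|u_i|^{2^*}dx\ge\eta>0$ and $u_i\rightharpoonup u$.

Suppose that $u=0$. Take smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, $\chi_1\in C_0^\infty(\{r>0\})$ and $\chi_1=1$ on $\Omega$. Since $u_i\to0$ in $L^2_{\rm loc}$,
\begin{align*}
q(u_i)&=q(\chi_1u_i)+q(\chi_2u_i)+o(1)\ge S|\chi_1u_i|_{2^*}^2+S_m|\chi_2u_i|_{2^*}^2+o(1)\\
&\ge S_m+(S-S_m)\eta^{2/2^*}+o(1),
\end{align*}
by the triangle inequality in $L^{2^*/2}$. This is a contradiction, so $\tau:=|u|_{2^*}^{2^*}>0$. The Brezis--Lieb lemma now gives $S_m\ge S_m\big(\tau^{2/2^*}+(1-\tau)^{2/2^*}\big)$. Hence $\tau=1$ and $u$ is a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:S}(b)]
Let $a<0$ and $m^2>|a|$. If $N\ge4$, extend the minimizer of Lemma \ref{lem:wedge} to $\R^N$ by odd reflections. By symmetric criticality, a multiple $u_m\in X$ of this extension solves \eqref{eq:S}, and $\cJ(u_m)=\frac{2m}NS_m^{N/2}\to\infty$.

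If $N=3$, then $K=2$. Let $\Sph^3\subset\mathbb C^2$ have coordinates $(\zeta_1,\zeta_2)$, chosen so that stereographic projection gives $\zeta_1=2(x_1+ix_2)/(1+|x|^2)$. Write $u=(2/(1+|x|^2))^{1/2}w$. Then
\[
\cJ(u)=\frac12\int_{\Sph^3}|\nabla w|^2+\Big(\frac34+\frac a{|\zeta_1|^2}\Big)w^2-\frac16\int_{\Sph^3}w^6.
\]
So, contrary to a remark in the introduction of \cite{GMS}, $\cJ$ is invariant under the conformal action of $\cO(2)\times\cO(2)$. Consider the functions $u\in X_m$ for which $w$ is invariant under $(\zeta_1,\zeta_2)\mapsto e^{it}(\zeta_1,\zeta_2)$. This closed subspace is infinite dimensional, as it contains $w=\varphi(|\zeta_1|)\operatorname{Re}\big((\zeta_1\bar\zeta_2)^m\big)$ for all $\varphi\in C_0^\infty(0,1)$. Through the Hopf fibration it embeds in $H^1(\Sph^2)$, hence compactly in $L^6$. Together with \eqref{eq:coer}, this gives the Palais--Smale condition and the symmetric mountain pass geometry. By \cite[Theorem 9.12]{Rab}, the restriction of $\cJ$ has an unbounded sequence of critical values. Its critical points solve \eqref{eq:S} by symmetric criticality.
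\end{proof}

\end{document}
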